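# Parsimony, TBR and SPR distances on phylogenetic trees: an explicit embedding into ℓ₁ with constant distortion

Claude

*Autonomous unpublished manuscript*

## Abstract

Maximum parsimony distance, TBR distance and SPR distance are NP-hard measures of dissimilarity between phylogenetic trees, and they are known to lie within constant factors of one another. We show that, up to a constant factor, all three are given by one closed formula. If $\tau_i(x,y)$ is the number of edges between leaves $x$ and $y$ in the unrooted binary tree $T_i$, then the TBR distance lies between $1/4$ and $60$ times
$$\sum_{\{x,y\}}\left|2^{1-\tau_1(x,y)}-2^{1-\tau_2(x,y)}\right|.$$
This sum is the $\ell_1$ distance between two vertices of the balanced minimum evolution polytope. Hence all three distances embed into $\ell_1$ with distortion independent of the number $n$ of taxa. We prove the same for rooted SPR distance and for agreement forests of non-binary trees. As corollaries we obtain constant-dimensional sketches computable in linear time, and approximate nearest neighbour search in sublinear time. In contrast, we prove that the optimal distortion for NNI distance is $\Theta(\log n)$.

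## 1 Introduction

A phylogenetic analysis rarely ends with a single tree. Different genes, different methods and samples from a posterior distribution give different trees on the same taxa. To compare, cluster or search these trees one needs a distance.

The classical distances fall into two families. The first contains the Robinson–Foulds (RF), quartet and path-difference distances [25, 30]. Each assigns a vector to every tree and then compares vectors. These distances are easy to compute, but one misplaced taxon can have a large effect: moving a single leaf can produce the largest possible RF distance. The second family counts rearrangements, such as *Subtree Prune and Regraft* (SPR) or *Tree Bisection and Reconnection* (TBR) moves [1, 3]. Here a displaced subtree costs one unit however far it travels, but the distances are NP-hard to compute. This tension is a recurring theme in the subject; see e.g. [6].

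*Maximum parsimony distance* $d_{MP}$ [11, 22] is defined by characters rather than by rearrangements. Nevertheless, Jones, Kelk and Stougie [17] proved that it is within a constant factor of the TBR distance $d_{TBR}$. Deen et al. [8] extended this, up to a logarithmic factor, to characters with a bounded number of states. So parsimony, TBR, SPR and agreement forests all describe the same geometry on tree space, up to constants.

It is natural to ask whether this geometry can also be described by a distance of the first family. Approximation algorithms, such as those in [5, 23], do not answer the question. They work on both trees together, and their output need not satisfy the triangle inequality.

In this article we show that it can, and that a suitable vector has long been used for another purpose. For a binary tree $T$ let
$$w_T(x,y)=2^{1-\tau_T(x,y)},$$
where $\tau_T(x,y)$ is the number of edges between $x$ and $y$. These are Pauplin's coefficients [24]. They define the balanced minimum evolution criterion, which Neighbor-Joining optimizes greedily [13], and the vectors $w_T$ are the vertices of the balanced minimum evolution polytope [10]. Our central result is that
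$$\tfrac14\,\|w_{T_1}-w_{T_2}\|_1\;\le\; d_{TBR}(T_1,T_2)\;\le\;60\,\|w_{T_1}-w_{T_2}\|_1 .$$
The norm can be evaluated with $O(n^2)$ arithmetic operations, and it involves no randomness and no ordering of the taxa. To our knowledge, no constant-distortion embedding into $\ell_1$ was previously known for TBR, SPR, rooted SPR or parsimony distance.

The constants do not compete with the best approximation ratios for a single pair of trees. The gain is that every tree is encoded on its own. After linear-time processing, a constant number of real numbers per tree suffices to estimate distances within a constant factor, with good probability. A collection of $N$ trees can be searched for an approximate nearest neighbour in time sublinear in $N$. We also obtain a lower bound on the relaxation time of every reversible Markov chain that uses TBR or SPR moves. Finally, we determine the optimal distortion for the remaining classical rearrangement, *Nearest Neighbour Interchange* (NNI), for which no such embedding exists.

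Several earlier works are close to ours.

- Haws, Hodge and Yoshida [15] showed that SPR neighbours are adjacent on the balanced minimum evolution polytope.
- Dress, Huber and Steel [9] showed that a binary tree is determined by the distances between consistently chosen representative leaves. Our proof uses a random choice of such representatives, and can be viewed as an error-tolerant version of their result.
- Roch and Sly [26] related a variant of TBR distance to the statistical distance between the character distributions of two trees.
- Constant-distortion embeddings are known for reversal and transposition distances on permutations [7]. For edit distance with subtree moves on ordered trees, Garofalakis and Kumar [12] obtained distortion $O(\log^2 n\log^* n)$.
- Vector encodings of phylogenetic trees based on an ordering of the taxa have been compared with SPR distance in [4, 31].

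Section 2 contains the definitions. Section 3 proves the distortion bound, beginning with an overview. Section 4 derives the consequences, and Section 5 lists open problems.

## 2 Definitions and Preliminaries

Let $X$ be a set of $n\ge3$ taxa. A *phylogenetic tree* on $X$, or simply a *tree*, is an unrooted tree with leaf set $X$ and no vertices of degree 2. It is *binary* if all internal vertices have degree 3. As components of forests we also allow a single vertex or a single edge.

For $S\subseteq X$, let $T[S]$ be the smallest subtree of $T$ containing $S$, and let $T|_S$ be obtained from it by suppressing vertices of degree 2. We write $\tau_T(u,v)$ for the number of edges between vertices $u$ and $v$. For two trees $T_1,T_2$ on $X$ we abbreviate $\tau_{T_i}$ to $\tau_i$, and similarly for other notation. A pair of taxa $\{x,y\}$ is *discordant* if $\tau_1(x,y)\ne\tau_2(x,y)$.

We use the following form of the classical fact that a tree is determined by its leaf distances [27].

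**Observation 1.** *If $Y\subseteq X$ contains no discordant pair, then there is a graph isomorphism $T_1[Y]\to T_2[Y]$ fixing every element of $Y$.*

*Proof.* The claim is clear for $|Y|\le2$. Suppose that we add a taxon $y$. For $a,b\in Y$, the three distances among $a,b,y$ determine the distance from $y$ to the $a$–$b$ path, and also the position of the nearest vertex on that path. A pair $a,b$ minimizing this distance tells us where the new path to $y$ is attached and how long it is. The answer is the same in both trees. ∎

### 2.1 Agreement forests and distances

An *agreement forest* of $T_1$ and $T_2$ is a partition of $X$ into blocks such that:

1. $T_1|_S=T_2|_S$ for every block $S$; and
2. for $i=1,2$, the subtrees $T_i[S]$ are pairwise vertex-disjoint.

Let $d_{AF}(T_1,T_2)$ be the minimum number of blocks, minus one. For non-binary trees this is the version in which multifurcations must be matched exactly; see [5].

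Now let the trees be binary. A TBR move deletes an edge and reconnects the two components by a new edge, suppressing and subdividing as necessary. In an SPR move, one of the components keeps its point of attachment. The distances $d_{TBR}$ and $d_{SPR}$ count the moves needed to turn one tree into the other. Allen and Steel [1] proved that
$$d_{TBR}=d_{AF}\qquad\text{and}\qquad d_{TBR}\le d_{SPR}\le 2d_{TBR}.\tag{1}$$

A *character* is a colouring of $X$. Its *parsimony score* on $T$ is the least number of bichromatic edges in an extension of the colouring to all vertices of $T$. The distance $d_{MP}(T_1,T_2)$ is the largest absolute difference between the two scores of a character. It is known [11, 17, 22] that
$$d_{MP}\le d_{TBR}\le 1120\,d_{MP}.\tag{2}$$

A map $f$ from trees to real vectors embeds a distance $d$ into $\ell_1$ with *distortion* at most $C$ if, for some $a>0$ and all $T_1,T_2$,
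$$a\,d(T_1,T_2)\le\|f(T_1)-f(T_2)\|_1\le Ca\,d(T_1,T_2).$$

### 2.2 Path weights

Following Semple and Steel [28], define the *weight* of a pair of distinct taxa in an arbitrary tree by
$$w_T(x,y)=\prod_v\frac1{\deg(v)-1},$$
where $v$ ranges over the internal vertices of the $x$–$y$ path. For binary trees this is $2^{1-\tau_T(x,y)}$.

By a *random walk* we mean a walk that leaves each internal vertex along a uniformly random edge other than the one by which it arrived, and stops on reaching a leaf. A random walk from $x$ ends at $y$ with probability $w_T(x,y)$. The next lemma is standard.

**Lemma 1.** *The pairs whose path uses a given edge have total weight $1$. The pairs whose path uses two given edges at a vertex $v$ have total weight $1/(\deg(v)-1)$.*

*Proof.* Start two independent random walks along the given edge, in opposite directions. They end at any given pair separated by that edge with probability equal to its weight. For the second statement, start the walks from $v$ along the two given edges. The probability of each pair is now $\deg(v)-1$ times its weight. ∎

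We regard $w_T$ as a vector indexed by unordered pairs. For binary trees we call
$$d_{BP}(T_1,T_2)=\|w_{T_1}-w_{T_2}\|_1$$
the *balanced path distance*.

In a non-binary tree the weight of a path need not determine its length, so we also use a vector $\Psi(T)$ that records both. Its coordinates are indexed by a pair $\{x,y\}$ and an integer $t\in\{1,\dots,n\}$. The coordinate equals $w_T(x,y)$ if $t=\tau_T(x,y)$, and $0$ otherwise.

Finally, let
$$D(T_1,T_2)=\sum_{\{x,y\}\text{ discordant}}\bigl(w_1(x,y)+w_2(x,y)\bigr).$$
By definition,
$$D(T_1,T_2)\le\|\Psi(T_1)-\Psi(T_2)\|_1.\tag{3}$$
In binary trees the two weights of a discordant pair differ by a factor of at least 2. Their sum is then at most three times their difference, so
$$D(T_1,T_2)\le 3\,d_{BP}(T_1,T_2).\tag{4}$$

## 3 Distortion bound

### 3.1 Overview

Our main result is the following.

**Theorem 1.** *Let $T_1,T_2$ be trees on $X$.*

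*(a) If both are binary, then*
$$\tfrac14\,d_{BP}(T_1,T_2)\le d_{TBR}(T_1,T_2)\le 60\,d_{BP}(T_1,T_2).$$

*(b) For arbitrary degrees,*
$$\tfrac18\,\|\Psi(T_1)-\Psi(T_2)\|_1\le d_{AF}(T_1,T_2)\le 20\,\|\Psi(T_1)-\Psi(T_2)\|_1.$$

The left-hand inequalities hold because every edge carries one unit of weight, however many paths use it.

**Lemma 2.** *We have $\|w_{T_1}-w_{T_2}\|_1\le4\,d_{AF}(T_1,T_2)$ and $\|\Psi(T_1)-\Psi(T_2)\|_1\le8\,d_{AF}(T_1,T_2)$.*

For the right-hand inequalities we must build an agreement forest, knowing only that the discordant pairs have small total weight. We first locate the vertices of each tree inside the other.

An *approximate homomorphism* from $T_1$ to $T_2$ is a pair $(\phi,K)$, where $\phi:V(T_1)\to V(T_2)$ fixes every taxon, $K\subseteq E(T_1)$, and $\phi$ maps the ends of every edge outside $K$ to adjacent vertices. The edges in $K$ are called *broken*.

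**Lemma 3.** *Let $\mathcal P$ be a set of pairs of taxa that contains all discordant pairs. There is an approximate homomorphism $(\phi,K)$ from $T_1$ to $T_2$ with*
$$|K|\le10\sum_{\{x,y\}\in\mathcal P}w_1(x,y).$$
*Moreover, each unbroken edge lies on the $x$–$y$ path of $T_1$ for some $\{x,y\}\notin\mathcal P$, and $\phi$ maps its ends to the vertices in the same positions on the $x$–$y$ path of $T_2$.*

The last sentence of the lemma is needed only for rooted trees.

An approximate homomorphism may fold a subtree, or send different subtrees to the same place. With one such map in each direction, both defects can be repaired cheaply.

**Lemma 4.** *Let $(\phi,K_1)$ and $(\psi,K_2)$ be approximate homomorphisms from $T_1$ to $T_2$ and from $T_2$ to $T_1$, respectively. Then there is an agreement forest with at most $2|K_1|+2|K_2|+1$ blocks. For every block $S$, the subtree $T_1[S]$ contains no edge of $K_1$, and $\phi$ maps it isomorphically onto $T_2[S]$.*

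We prove the three lemmas in turn and then combine them.

### 3.2 Cutting an edge

*Proof of Lemma 2.* Extend $w$ and $\Psi$ to forests componentwise, assigning zero to pairs in different components. To *cut* an edge $e$ is to delete it and suppress any resulting vertex of degree 2. We bound the effect of one cut.

The pairs whose path uses $e$ lose all their weight. By Lemma 1, this changes each vector by $1$ in norm.

Every other affected path passes through exactly one end $v$ of $e$, and $v$ is internal. Let $r=\deg(v)$. By Lemma 1, the paths through $v$ that avoid $e$ have total weight
$$\binom{r-1}{2}\frac1{r-1}=\frac{r-2}{2}.$$
The cut multiplies each of their weights by $(r-1)/(r-2)$. This is also true when $r=3$ and $v$ is suppressed. These pairs therefore change $w$ by $1/2$.

If $r\ge4$, the lengths of these paths are unchanged, and they change $\Psi$ by $1/2$ as well. If $r=3$, weight $1/2$ disappears from some coordinates of $\Psi$ and weight $1$ appears in others, a change of $3/2$. Since $e$ has two ends, a cut changes $w$ by at most $2$ and $\Psi$ by at most $4$.

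Now take an agreement forest with $k+1$ blocks. We claim that $k$ cuts turn $T_i$ into the forest whose components are the trees $T_i|_S$, one for each block $S$. Suppose that a current component contains at least two blocks. Their spanning subtrees are vertex-disjoint and the component is connected, so some edge lies in none of them. Cutting this edge splits no block and increases the number of components by one. The claim follows.

The resulting forest is the same for $i=1$ and $i=2$, so the triangle inequality completes the proof. ∎

### 3.3 Locating vertices by random leaves

*Proof of Lemma 3.* Root $T_1$ at a leaf $\rho$. Each internal vertex $v$ then has $\deg(v)-1\ge2$ children. Independently at every internal vertex, choose a uniformly random ordered pair of distinct children, called its *first* and *second* child.

For $v\ne\rho$, let $\lambda(v)$ be the leaf reached from $v$ by repeatedly moving to the first child. In particular, $\lambda(v)=v$ if $v$ is a leaf. For a leaf $x$ below or equal to $v$, put $p(v,x)=\Pr[\lambda(v)=x]$. This is the product of $1/(\deg(z)-1)$ over all non-leaf vertices $z$ on the path from $v$ to $x$.

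Define the set $G(v)$ of *guides* of $v$ as follows. If $v$ is a leaf, including $\rho$, then $G(v)=\{v\}$. If $v$ is internal, with first child $v'$ and second child $v''$, then
$$G(v)=\{\lambda(v'),\lambda(v'')\}.$$
An internal vertex lies on the path between its two guides.

Put $\phi(x)=x$ for $x\in X$. If $v$ is internal and $G(v)=\{x,y\}\notin\mathcal P$, let $\phi(v)$ be the vertex on the $x$–$y$ path of $T_2$ at distance $\tau_1(x,v)$ from $x$. Define $\phi$ arbitrarily elsewhere. Let $K$ consist of the edges $ab$ for which $G(a)\cup G(b)$ contains a pair from $\mathcal P$.

Consider an edge $ab\notin K$, and put $Y=G(a)\cup G(b)$. Both $a$ and $b$ lie in $T_1[Y]$. By Observation 1 there is an isomorphism $T_1[Y]\to T_2[Y]$ fixing $Y$. It preserves positions along paths, so it sends $a$ to $\phi(a)$ and $b$ to $\phi(b)$. Also, every edge of $T_1[Y]$ lies on a path between two members of $Y$. This proves everything except the bound on $|K|$.

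Say that an edge $ab$ *tests* a pair if the pair is contained in $G(a)\cup G(b)$. We claim that the expected number of edges testing $\{x,y\}$ is at most $10\,w_1(x,y)$.

If $y=\rho$, only the edge from $\rho$ to its neighbour $b$ can test the pair. It does so when $x\in G(b)$, which has probability $2p(b,x)=2w_1(x,\rho)$.

Now suppose that $\rho\notin\{x,y\}$. Let $u$ be the lowest common ancestor of $x$ and $y$, let $c$ be its number of children, and let $v_x,v_y$ be the children leading to $x$ and $y$. Then
$$w_1(x,y)=\frac{p(v_x,x)\,p(v_y,y)}{c}.$$

Suppose that $ab$ tests $\{x,y\}$, where $a$ is the parent of $b$. A guide of $a$ in the subtree rooted at $b$ must be $\lambda(b)$, which is also a guide of $b$. Hence the members of $G(a)\cup G(b)$ in that subtree are exactly those of $G(b)$. There are two cases.

- *Both or neither of $x,y$ lie in the subtree rooted at $b$.* Then $\{x,y\}$ equals $G(b)$ or $G(a)$, respectively. It follows that $G(u)=\{x,y\}$, and that $ab$ is one of the $c-1$ edges at $u$ other than $uv_x$ and $uv_y$. The expected number of such edges is
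$$(c-1)\binom c2^{-1}p(v_x,x)\,p(v_y,y)=2w_1(x,y).$$

- *Exactly one does, say $x$.* Then $ab=uv_x$, $x\in G(v_x)$ and $y\in G(u)$. The last two events depend on disjoint sets of random choices. Their joint probability is at most
$$2p(v_x,x)\cdot\frac2c\,p(v_y,y)=4w_1(x,y).$$
The same bound holds with $x$ and $y$ exchanged.

The total is at most $(2+4+4)\,w_1(x,y)$, as claimed. Every broken edge tests a pair from $\mathcal P$. Hence $\mathbb E|K|\le10\sum_{\mathcal P}w_1(x,y)$, and some outcome satisfies this bound. ∎

### 3.4 Constructing an agreement forest

*Proof of Lemma 4.* Write $E_i=E(T_i)$ and $k_i=|K_i|$. We first show that $\phi$ covers all but $2k_1$ edges of $T_2$.

Let $H$ be the subgraph of $T_2$ formed by the images of all vertices and all unbroken edges of $T_1$. It contains every leaf. Since $T_1-K_1$ has $k_1+1$ components, $H$ has $h\le k_1+1$ components.

If $h=1$, then $H=T_2$. Otherwise, contract each component of $H$ to a vertex. We obtain a tree with $h$ contracted vertices, each of degree at least 1, and some number $s$ of other vertices, each of degree at least 3. Counting degrees gives $2(h+s-1)\ge h+3s$, so $s\le h-2$. This tree therefore has at most $2h-3\le2k_1$ edges. In both cases,
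$$|E(H)|\ge|E_2|-2k_1.$$

Choose one unbroken preimage of each edge of $H$, and let $F_1\subseteq E_1$ be the set of chosen edges. Then $\phi$ maps $F_1$ injectively into $E_2$, and $|F_1|\ge|E_2|-2k_1$. By symmetry there is a set $F_2\subseteq E_2\setminus K_2$ that $\psi$ maps injectively into $E_1$, with $|F_2|\ge|E_1|-2k_2$.

Put $F=\{e\in F_1:\phi(e)\in F_2\}$. Then
$$|F|=|\phi(F_1)\cap F_2|\ge|F_1|+|F_2|-|E_2|\ge|E_1|-2k_1-2k_2.$$
The components of $(V(T_1),F)$ therefore partition $X$ into at most $2k_1+2k_2+1$ blocks.

Consider the path in $T_1$ between two taxa $x,y$ of one block. All its edges lie in $F$. Its image under $\psi\circ\phi$ is thus a walk in $T_1$ from $x$ to $y$ with no repeated edge. In a tree, the only such walk is the $x$–$y$ path itself. Hence $\psi\circ\phi$ fixes every vertex of that path.

It follows that $\phi$ is injective on the union of the subtrees $T_1[S]$ over all blocks $S$, including singleton blocks. It also maps their edges to edges. The image of $T_1[S]$ is therefore an isomorphic subtree of $T_2$ with leaf set $S$, which must be $T_2[S]$. The subtrees $T_1[S]$ are vertex-disjoint by construction, and their images are vertex-disjoint by injectivity. So the blocks form an agreement forest with the stated properties. ∎

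### 3.5 Proof of Theorem 1

Apply Lemma 3 in both directions, with $\mathcal P$ the set of discordant pairs. This gives $|K_1|+|K_2|\le10\,D(T_1,T_2)$. By Lemma 4, $d_{AF}\le20D$. Together with (3) and Lemma 2, we obtain
$$\tfrac18 D(T_1,T_2)\le\tfrac18\|\Psi(T_1)-\Psi(T_2)\|_1\le d_{AF}(T_1,T_2)\le20\,D(T_1,T_2).\tag{5}$$
Part (b) follows by applying (3) once more.

For binary trees, $d_{AF}=d_{TBR}$ by (1). The first inequality of part (a) is then Lemma 2, and the second follows from (5) and (4). ∎

The base $1/2$ in the weights cannot be replaced by any other $\theta\in(0,1)$. To see this, attach four complete binary trees of height $h$ around a central edge, and exchange two of them across that edge. This is one TBR move, and
$$\sum_{\{x,y\}}\left|\theta^{\tau_1(x,y)}-\theta^{\tau_2(x,y)}\right|=4\theta^2(1-\theta)(2\theta)^{2h}.$$
Unless $\theta=1/2$, this tends to $0$ or to infinity as $h$ grows.

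## 4 Corollaries: using the embedding

### 4.1 Parsimony and SPR distances

Combining Theorem 1(a) with (1) and (2) gives the following.

**Corollary 1.** *For binary trees,*
$$\tfrac14d_{BP}\le d_{SPR}\le120\,d_{BP}\qquad\text{and}\qquad\tfrac1{4480}d_{BP}\le d_{MP}\le60\,d_{BP}.$$
*Thus the map $T\mapsto w_T$ embeds $d_{TBR}$, $d_{SPR}$ and $d_{MP}$ into $\ell_1$ with constant distortion.*

Rooted SPR distance requires a different vector, because it depends on the directions of edges. Represent a rooted binary tree as a binary tree in which a distinguished taxon $\rho\in X$ marks the root, and direct all edges away from $\rho$. A *rooted SPR move* prunes a subtree not containing $\rho$ and reattaches it by its root. Bordewich and Semple [3] proved that $d_{rSPR}+1$ is the least number of blocks in an agreement forest for which $T_1|_S$ and $T_2|_S$ agree as rooted trees, for every block $S$.

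The *shape* of the path from $x$ to $y$ is the sequence of directions, up or down, of its edges. Let $\Psi^{\rho}(T)$ have one coordinate for each pair of taxa and each possible shape of their path. This coordinate is $w_T(x,y)$ if the path in $T$ has that shape, and $0$ otherwise.

**Theorem 2.** *For rooted binary trees,*
$$\tfrac15\|\Psi^\rho(T_1)-\Psi^\rho(T_2)\|_1\le d_{rSPR}(T_1,T_2)\le20\,\|\Psi^\rho(T_1)-\Psi^\rho(T_2)\|_1.$$

*Proof.* Let $\mathcal P$ be the set of pairs whose shapes differ in the two trees. It contains all discordant pairs, and the norm in the statement equals $\sum_{\mathcal P}(w_1+w_2)$.

Apply Lemma 3 to $\mathcal P$ in both directions. By the last sentence of that lemma, $\phi$ preserves the direction of every unbroken edge. The isomorphisms given by Lemma 4 are therefore isomorphisms of rooted trees. This proves the second inequality.

For the first, it suffices by the triangle inequality to consider one move. Let $A$ be the taxa of the moved subtree and let $R=X\setminus A$. Pairs inside $A$ keep their shape. Pairs with one taxon in each of $A$ and $R$ have total weight $1$ in each tree.

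The subtree $T_i[R]$ is obtained from the common tree $T_1|_R=T_2|_R$ by subdividing one edge $f_i$. A pair inside $R$ can change shape only if its path uses $f_1$ or $f_2$. By Lemma 1, the pairs using $f_1$ have total weight $1/2$ in $T_1$, and those using $f_2$ have total weight at most $1$ in $T_1$. Hence $\sum_{\mathcal P}w_1\le5/2$. The same holds for $w_2$. ∎

### 4.2 Sketching, searching and sampling

For binary trees we can compress the embedding without writing down its $\binom n2$ coordinates. We use random sign vectors as in [2, 16]. Running times in this subsection count arithmetic operations on real numbers.

**Theorem 3.** *For every $m\ge1$ there is a random map $s$ from binary trees on $X$ to $\mathbb R^m$, which can be evaluated in $O(mn)$ time, such that for all $T_1,T_2$,*
$$\Pr\Bigl[\|s(T_1)-s(T_2)\|_2^2<\tfrac1{720}\,d_{TBR}(T_1,T_2)\Bigr]\le e^{-m/72},$$
$$\Pr\Bigl[\|s(T_1)-s(T_2)\|_2^2>6\,d_{TBR}(T_1,T_2)\Bigr]\le\frac{32}m.$$

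*Proof.* Put $\theta=1/\sqrt2$. Let $M_T$ be the matrix with zero diagonal and off-diagonal entries $\theta^{\tau_T(x,y)}$. Choose independent uniform vectors $g,h\in\{-1,1\}^X$. Each coordinate of $s(T)$ is an independent copy of $g^{\mathsf T}M_Th/\sqrt m$, with the same sign vectors used for all trees.

To evaluate $g^{\mathsf T}M_Th$, root $T$ at a leaf $\rho$. Extend $g$ to internal vertices by $g_v=\theta(g_a+g_b)$, where $a,b$ are the children of $v$, and extend $h$ in the same way. The pairs with lowest common ancestor $v$ contribute $\theta^2(g_ah_b+g_bh_a)$. The pairs containing $\rho$ contribute $\theta(g_\rho h_u+g_uh_\rho)$, where $u$ is the neighbour of $\rho$. This takes $O(n)$ time.

For the probability bounds we may assume $T_1\ne T_2$. Let $A=M_{T_1}-M_{T_2}$, and let
$$Q=\sum_{x,y}A_{xy}^2=\sum_{\{x,y\}}\Bigl(\sqrt{w_1(x,y)}-\sqrt{w_2(x,y)}\Bigr)^2.$$
If $a\ge2b>0$, then
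$$\frac16<\frac{\sqrt2-1}{\sqrt2+1}\le\frac{(\sqrt a-\sqrt b)^2}{a-b}\le1.$$
Hence $d_{BP}/6\le Q\le d_{BP}$, and Theorem 1 gives $d_{TBR}/360\le Q\le4d_{TBR}$.

Put $Z=g^{\mathsf T}Ah$, so that $\mathbb EZ^2=Q$. For any fixed vector $z$ we have $\mathbb E(g^{\mathsf T}z)^4\le3\|z\|_2^4$. Apply this first to $g$, and then, with the Cauchy–Schwarz inequality, to $h$ and the rows of $A$. We get
$$\mathbb EZ^4\le3\,\mathbb E\|Ah\|_2^4\le9Q^2.$$

Thus $\|s(T_1)-s(T_2)\|_2^2/Q$ is the mean of $m$ independent copies of a variable $Y\ge0$ with $\mathbb EY=1$ and $\mathbb EY^2\le9$. By Chebyshev's inequality, it exceeds $3/2$ with probability at most $32/m$. For $t\ge0$ we have $\mathbb Ee^{-tY}\le e^{-t+9t^2/2}$. Markov's inequality with $t=1/18$ shows that the mean is below $1/2$ with probability at most $e^{-m/72}$. ∎

**Corollary 2.** *Let $d$ be $d_{TBR}$, $d_{SPR}$ or $d_{MP}$, and let $N\ge2$ binary trees on $X$ be given.*

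*(a) With probability at least $2/3$, all pairwise distances can be estimated within a constant factor in total time $O((Nn+N^2)\log N)$.*

*(b) For every fixed $\varepsilon>0$ there is a data structure of size $O(n\log N)+N^{1+\varepsilon}\operatorname{polylog}N$ with the following property. Given a query tree, it takes time $O(n\log N)+N^{\varepsilon}\operatorname{polylog}N$ and, with probability at least $2/3$, identifies a tree whose distance from the query is within a constant factor of the minimum. The factor depends only on $\varepsilon$.*

*Proof.* By (1) and (2), it suffices to consider $d_{TBR}$.

For (a), take $m=200$, so that the two failure probabilities in Theorem 3 sum to less than $1/4$. Use the median of $O(\log N)$ independent estimates for each pair.

For (b), we use the following result [14]. For every $\varepsilon>0$ there is a constant $c$ such that $N$ points in Euclidean $\mathbb R^m$ can be stored in space $N^{1+\varepsilon}\operatorname{poly}(m,\log N)$, and a $c$-approximate nearest neighbour of a query can be found in time $N^\varepsilon\operatorname{poly}(m,\log N)$ with probability at least $9/10$.

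Store the sketches of the trees, with $m=\max\{640,\lceil72\ln(20N)\rceil\}$. With probability at least $9/10$, the lower estimate of Theorem 3 holds between the query and every stored tree, and the upper estimate holds between the query and a fixed nearest tree. If the search also succeeds, its answer is within a factor $4320c^2$ of optimal. ∎

When the distance is large, a few paths suffice to detect this.

**Corollary 3.** *For arbitrary trees and $1\le k\le n$, one can distinguish $d_{AF}\le k$ from $d_{AF}\ge320k$, with probability at least $2/3$, using $O(n/k)$ random walks and path-length comparisons.*

*Proof.* Choose one of the two trees and one taxon uniformly at random, and run a random walk from that taxon. Its ends form a discordant pair with probability exactly $D(T_1,T_2)/n$. By (5), this is at most $8k/n$ in the first case and at least $16k/n$ in the second. A Chernoff bound completes the proof. ∎

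### 4.3 Markov chains and NNI distance

Consider a finite reversible Markov chain with spectral gap $\gamma>0$, that is, with second largest eigenvalue $1-\gamma$. Let $U,U'$ be independent stationary states, and let $U^+$ be obtained from $U$ by one step. Every map $f$ into $\ell_1$ satisfies
$$\gamma\,\mathbb E\|f(U)-f(U')\|_1\le\mathbb E\|f(U)-f(U^+)\|_1.\tag{6}$$
For $\{0,1\}$-valued functions this follows from the variational characterization of $\gamma$. The general case follows by integrating over the level sets of each coordinate. This is the standard method for proving distortion lower bounds [21].

Taking $f(T)=w_T$ and applying Theorem 1(a) to both sides gives a bound for the chains used in Bayesian phylogenetics.

**Corollary 4.** *Suppose that each step of a reversible Markov chain on binary trees performs at most one TBR move. Whatever its stationary distribution, the relaxation time satisfies*
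$$\frac1\gamma\ge\frac1{240}\,\mathbb E\,d_{TBR}(U,U').$$

Inequality (6) also shows that NNI distance behaves differently from TBR and SPR distance. An NNI move exchanges two subtrees attached at opposite ends of an internal edge. We need three known results.

1. Any two binary trees on $r$ taxa are $O(r\log r)$ NNI moves apart. Moreover, $\frac12d_{RF}\le d_{NNI}\le O(\log n)\,d_{RF}$, where $d_{RF}$ counts the splits present in exactly one of the two trees [20].
2. At most $2^{O(n+k)}$ trees lie within NNI distance $k$ of a given tree [20, 29].
3. The symmetric groups $S_q$ have symmetric generating sets of bounded size whose lazy random walks have spectral gap at least an absolute constant $\gamma_0>0$ [18].

**Theorem 4.** *The least distortion with which NNI distance on binary trees with $n$ taxa embeds into $\ell_1$ is $\Theta(\log n)$.*

*Proof.* The upper bound follows from the first result, since $d_{RF}$ is an $\ell_1$ distance.

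For the lower bound, let $q=\lfloor\sqrt{n-1}\rfloor$. Label $q^2$ of the taxa $x_{i,j}$, for $1\le i,j\le q$, and arrange the others in a fixed rooted binary tree $R$. Write $(A,B)$ for the rooted tree with subtrees $A$ and $B$, and put
$$\langle A_1,\dots,A_q\rangle=(A_1,(A_2,\dots(A_{q-1},A_q)\dots)).$$
For $\pi=(\pi_1,\dots,\pi_q)\in(S_q)^q$, let $C_i=\langle x_{i,\pi_i(1)},\dots,x_{i,\pi_i(q)}\rangle$. Form $T(\pi)$ by joining the roots of $R$ and $\langle C_1,\dots,C_q\rangle$ by an edge.

Each tree arises from at most $2^q$ tuples $\pi$, and there are $(q!)^q=2^{\Omega(n\log n)}$ tuples. By the second result, the trees of two independent uniform tuples have expected NNI distance $\Omega(n\log n)$.

Consider the chain that replaces every $\pi_i$ by $\pi_i\circ\sigma_i$, where the $\sigma_i$ are independent steps of the lazy walk in the third result. Its stationary distribution is uniform. Its transition matrix is a tensor power of a symmetric matrix with non-negative eigenvalues, so its spectral gap is at least $\gamma_0$.

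We claim that one step changes $T(\pi)$ by $O(n)$ NNI moves. The idea of merging caterpillars in order to sort them together comes from [20]. We apply the first result with pendant subtrees in place of taxa.

First rearrange the $C_i$ so that those with the same $\sigma_i$ form a pendant subtree. This takes $O(q\log q)$ moves.

Next, two sibling subtrees $\langle A_1,\dots,A_q\rangle$ and $\langle B_1,\dots,B_q\rangle$ can be merged into $\langle(A_1,B_1),\dots,(A_q,B_q)\rangle$ with $O(q)$ moves. To do so, apply the constant-cost replacement
$$((A,A'),(B,B'))\longrightarrow((A,B),(A',B'))$$
a total of $q-1$ times, working downwards. With $O(q^2)$ moves in all, each class becomes a single caterpillar of $q$ subtrees, the $j$th of which holds the $j$th leaf of every $C_i$ in the class.

Permute these $q$ subtrees according to the common value of $\sigma_i$. There are $O(1)$ classes, so this takes $O(q\log q)$ moves. Finally, undo the merging and the initial rearrangement. This proves the claim.

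Now suppose that $d_{NNI}\le\|f(\cdot)-f(\cdot)\|_1\le C\,d_{NNI}$. Applying (6) to $\pi\mapsto f(T(\pi))$ gives $\gamma_0\,\Omega(n\log n)\le C\cdot O(n)$. Hence $C=\Omega(\log n)$. ∎

## 5 Conclusion

The main remaining question is the true distortion of the balanced path distance. The constant $60$ in Theorem 1(a) is unlikely to be close to optimal, although it cannot be lowered below $4/3$. For example, take the five-leaf tree with cherries $\{a,b\}$ and $\{c,d\}$, and the one with cherries $\{a,c\}$ and $\{b,d\}$. They have $d_{BP}=3/2$ and $d_{TBR}=2$. It would be useful to measure the ratio on empirical data, where kernelization [19] can help to compute $d_{TBR}$ exactly.

Our results on $d_{MP}$ pass through (2), and so apply only to binary trees. Since Theorem 1(b) allows arbitrary degrees, one may ask whether $\Psi$ also describes the parsimony distance of non-binary trees up to a constant factor.

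Finally, the proof uses the uniqueness of paths in an essential way. We do not know whether rearrangement distances on restricted classes of phylogenetic networks admit similar embeddings.
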